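# A short proof of the Duits–Johansson theorem on powers of random unitary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duits and Johansson proved a strong Szegő theorem for symbols whose frequencies depend arbitrarily on the matrix size. They deduced that normalized traces of distinct, arbitrarily varying powers of a Haar unitary matrix converge to independent Gaussians. We give a short proof of both results under the original hypotheses. The second derivative of the logarithm of a Toeplitz determinant is a sum of squared distances in a weighted $L^2$ space. We show that this sum hardly depends on the weight, provided the weight varies little on arcs of length $1/n$. All frequencies are treated together, and no form of Szegő's limit theorem is assumed.

## 1. Introduction

Integrals over the unit circle $\mathbb T$ are taken with respect to normalized Lebesgue measure, and $\hat g(k)=\int g\,z^{-k}$. Write

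$$
D_n(a)=\det\big(\hat a(j-k)\big)_{j,k=0}^{n-1},\qquad
S_n(g)=\sum_{k\ge1}\min(k,n)\,\hat g(k)\,\hat g(-k).
$$

Let $U$ be a Haar distributed $n\times n$ unitary matrix with eigenvalues $z_1,\dots,z_n$, and put $X_n(g)=\sum_\mu g(z_\mu)$. The following statement combines Theorems 1.1 and 1.2 of [DJ].

**Theorem 1 (Duits–Johansson).** *For each $n$, let $k_1(n),k_2(n),\dots$ be distinct positive integers, and set $k_{-j}(n)=-k_j(n)$. Given complex numbers $(\alpha_j)_{j\ne0}$, define*

$$
g_n(z)=\sum_{j\neq0}\frac{\alpha_j\,z^{k_j(n)}}{\sqrt{m_j}},\qquad m_j=\min(|k_j(n)|,n).
$$

**(a)** *If $\sum|\alpha_j|<\infty$, then $D_n(e^{g_n})\to\exp\sum_{j\ge1}\alpha_j\alpha_{-j}$.*

**(b)** *If $\alpha_{-j}=\overline{\alpha_j}$ and $\sum|\alpha_j|^2<\infty$, then $\mathbb E\,e^{iX_n(g_n)}\to\exp\big(-\sum_{j\ge1}|\alpha_j|^2\big)$.*

**(c)** *For fixed $N$, the variables $\operatorname{Tr}U^{k_j(n)}/\sqrt{m_j}$, $1\le j\le N$, converge jointly in law to independent standard complex normals.*

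### Previous work

For fixed powers, (c) follows from the strong Szegő theorem [Sz1, J] or from the moment identities of [DS, DE]. For a single power it follows from Rains's description of the spectrum of $U^k$ [R1, R2]. Precise rates for a single power are in [CJL, I].

The only proof of the whole of Theorem 1 that I know in the literature is the original one. It splits $g_n$ at frequency $n$. The low frequencies are handled by the Borodin–Okounkov–Geronimo–Case identity, and the high ones by regularized determinants. Their interaction is the hardest part. It requires Widom's approximate inverse and an inductive cancellation estimate for Fourier coefficients.

A different approach to joint laws of traces is Soshnikov's cumulant formula [So], developed for high powers by Soshnikov and Wu [SW]. It rests on combinatorial cancellation in cumulants of every order, and convergence of cumulants does not by itself give (a).

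Other related results concern different classes of symbols. Lambert [L] treats rescalings of a fixed smooth function. Duits and Kozhan [DK] treat a fixed test function against general, possibly varying, measures. Bradinoff and Duits [BD] bound the corrections to $S_n(g)$ when $\hat g(k)=O(1/|k|)$.

### What is new

The main contribution is the proof, which passes through a more general inequality. Let

$$
\omega_n(g)=\max_{|s-t|\le1/n}|g(e^{is})-g(e^{it})|.
$$

**Theorem 2.** *For every $M>0$ there is a constant $C_M$ such that, for all $n\ge1$ and all continuous $f:\mathbb T\to[-M,M]$ with $\hat f(0)=0$,*

$$
\big|\log D_n(e^f)-S_n(f)\big|\le C_M\,\omega_n(f)^{1/2}\,S_n(f).
$$

**Corollary 3.** *Let $g_n:\mathbb T\to\mathbb C$ be continuous with $\hat g_n(0)=0$. Suppose that*

$$
\sup_n\|g_n\|_\infty<\infty,\qquad
\sup_n\sum_{k\in\mathbb Z}\min(|k|,n)|\hat g_n(k)|^2<\infty,\qquad
\omega_n(g_n)\to0 .
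$$

*Then $D_n(e^{g_n})-e^{S_n(g_n)}\to0$.*

I have not found these two statements in the literature. Theorem 1(a) is a special case, because its symbols satisfy $\omega_n(g_n)=O(n^{-1/2})$.

The proof never splits the symbol into low and high frequencies, so there is no interaction term to estimate. It uses no operator determinants, no cumulants beyond the variance, and no representation theory.

### Classical facts used

Besides elementary Hilbert space theory and Lévy's continuity theorem, we use four facts.

1. **Heine–Szegő identity.** For continuous $g$, we have $D_n(e^g)=\mathbb E\,e^{X_n(g)}$. This is Weyl's formula for the eigenvalue density, combined with the expansion of the Vandermonde determinant.

2. **Fejér–Riesz factorization** [Sz2, §1.2]. A strictly positive trigonometric polynomial of degree at most $d$ equals $|q|^2$ on $\mathbb T$, where $q$ is a polynomial of degree at most $d$ with no zeros in $|z|\le1$.

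3. **Jackson's kernel.** For each integer $d\ge0$ there is a trigonometric polynomial $J_d\ge0$ of degree at most $d$ and mean $1$ such that
$$
\int_{-\pi}^{\pi}|\theta|\,J_d(e^{i\theta})\,\frac{d\theta}{2\pi}\le\frac{c}{d+1},
$$
with $c$ absolute. Indeed, take $r=\lfloor d/2\rfloor+1$ and normalize $|1+z+\dots+z^{r-1}|^4$. This function is at most $\min(r,\pi/|\theta|)^4$, and it is at least $(2r/\pi)^4$ for $|\theta|\le\pi/r$. So its integral against $|\theta|$ is $O(r^2)$, while its mean is at least a constant times $r^3$.

4. **Vitali's theorem.** A locally uniformly bounded sequence of entire functions that tends to $0$ at every real point tends to $0$ everywhere.

Several ideas are borrowed. Integrating the variance of a tilted ensemble is a standard route to central limit theorems; see Pastur [P]. Approximating a weight by the reciprocal of a trigonometric polynomial goes back to Bernstein and Szegő, and is used in proofs of the classical strong Szegő theorem [Sz1, Si]. The passage from real to complex symbols by analyticity follows Johansson [J]. The truncation that gives (b) from (a) is the one in [DJ, §4].

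## 2. Three lemmas

Fix $n\geq 1$ and a continuous real function $f$ on $\mathbb T$. Let $\mathcal P_n=\operatorname{span}(1,z,\dots,z^{n-1})$, with $\mathcal P_0=\{0\}$. A *weight* is a strictly positive continuous function $w$ on $\mathbb T$. The subscript $w$ refers to the inner product $\langle a,b\rangle_w=\int a\bar b\,w$ of $L^2(w)$.

Let $Q$ be a nonnegative Hermitian quadratic form on a finite-dimensional space $E$ of polynomials. Its trace with respect to $w$ is

$$
\operatorname{tr}_w(Q;E)=\sum_j\frac{Q(p_j)}{\|p_j\|_w^2},
$$

where $(p_j)$ is any $w$-orthogonal basis of $E$. Two inner products on $E$ always have a common orthogonal basis. Hence, for weights $v,w$ and a constant $a>0$,

$$
v\ge aw\quad\Longrightarrow\quad \operatorname{tr}_{v}(Q;E)\le a^{-1}\operatorname{tr}_w(Q;E). \tag{1}
$$

The quantity we study is

$$
V(w)=\sum_{j=1}^n\operatorname{dist}_w(f\varphi_j,\mathcal P_n)^2,
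$$

where $(\varphi_j)$ is a $w$-orthonormal basis of $\mathcal P_n$. It is the trace of the form $p\mapsto\operatorname{dist}_w(fp,\mathcal P_n)^2$, so it does not depend on the basis.

**Lemma 4.** *The function $L(t)=\log D_n(e^{tf})$, $t\in\mathbb R$, satisfies*

$$
L(0)=0,\qquad L'(0)=n\hat f(0),\qquad L''(t)=V(e^{tf}).
$$

*Proof.* Fix $t$, put $w=e^{tf}$, and let $(\varphi_j)$ be a $w$-orthonormal basis of $\mathcal P_n$. Set $G(s)=(\langle e^{sf}\varphi_j,\varphi_k\rangle_w)_{j,k}$, so that $G(0)=I$. The Toeplitz determinant of a weight is the Gram determinant of $1,\dots,z^{n-1}$. A change of basis therefore gives $L(t+s)-L(t)=\log\det G(s)$.

Thus $L'(t)=\operatorname{tr}G'(0)$, and

$$
L''(t)=\operatorname{tr}G''(0)-\operatorname{tr}\big(G'(0)^2\big)
=\sum_j\Big(\|f\varphi_j\|_w^2-\sum_k|\langle f\varphi_j,\varphi_k\rangle_w|^2\Big)=V(w).
$$

At $t=0$ the monomials are orthonormal, which gives $L(0)$ and $L'(0)$. ∎

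**Lemma 5.** *If two weights satisfy $\|\log v-\log w\|_\infty\le\eta$, then*

$$
e^{-2\eta}V(w)\le V(v)\le e^{2\eta}V(w).
$$

*Proof.* Since $v\le e^\eta w$, we have $\operatorname{dist}_v(fp,\mathcal P_n)^2\le e^\eta\operatorname{dist}_w(fp,\mathcal P_n)^2$ for all $p\in\mathcal P_n$. Take $\operatorname{tr}_v$ of both forms and apply (1) with $a=e^{-\eta}$. This gives the upper bound. The lower bound follows by symmetry. ∎

**Lemma 6.** *Let $0\le d\le n$, and let $w$ be a weight such that $1/w$ is a trigonometric polynomial of degree at most $d$. Put $\kappa=\max w/\min w$. Then*

$$
\big|\tfrac12V(w)-S_n(f)\big|\le\kappa\,\frac dn\,S_n(f).
$$

*Proof.* Write $w=|q|^{-2}$ by Fejér–Riesz. Let $H^2$ be the space of $L^2$ functions whose Fourier coefficients of negative index vanish. Both $q$ and $1/q$ are analytic in a neighbourhood of the closed disc. Hence

$$
h\mapsto h/q\ \text{ is an isometry of } L^2(w) \text{ onto } L^2 \text{ that maps } H^2 \text{ onto } H^2. \tag{2}
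$$

*Step 1: replace distance to $\mathcal P_n$ by distance to $H^2$.* By (2), the orthogonal complement of $H^2$ in $L^2(w)$ is $\mathcal N=\{q\bar z\bar h:h\in H^2\}$. The reflection $h^*=z^{n-1}\bar h$ is a conjugate-linear isometric involution of $L^2(w)$, and it preserves $\mathcal P_n$.

Since $d\le n$, the function $z^n\bar q$ is a polynomial in $z$ on $\mathbb T$. So $\mathcal N^*=z^n\bar q\,H^2\subset H^2$, and therefore $\mathcal N^*\perp\mathcal N$. The orthogonal complement of $\mathcal N\oplus\mathcal N^*$ is $H^2\cap(H^2)^*=\mathcal P_n$. By Pythagoras,

$$
\operatorname{dist}_w(h,\mathcal P_n)^2=\operatorname{dist}_w(h,H^2)^2+\operatorname{dist}_w(h^*,H^2)^2 .
$$

Apply this to $h=f\varphi_j$ and sum over $j$. As $f$ is real, $(f\varphi_j)^*=f\varphi_j^*$, and $(\varphi_j^*)$ is again an orthonormal basis of $\mathcal P_n$. The two resulting sums are therefore equal, and

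$$
\tfrac12V(w)=\operatorname{tr}_w(Q;\mathcal P_n),\qquad\text{where } Q(p)=\operatorname{dist}_w(fp,H^2)^2. \tag{3}
$$

*Step 2: compute this trace on all but $d$ dimensions.* For $j\ge0$, let $\tau_j$ be the unweighted squared distance from $z^jf$ to $H^2$:

$$
\tau_j=\sum_{k>j}|\hat f(-k)|^2 .
$$

These numbers are nonincreasing, and $\tau_0+\dots+\tau_{n-1}=S_n(f)$. Hence

$$
T:=\sum_{j=n-d}^{n-1}\tau_j\le\frac dn\,S_n(f).
$$

We have the $w$-orthogonal decomposition

$$
\mathcal P_n=q\,\mathcal P_{n-d}\ \oplus\ z^{n-d}\mathcal P_d .
$$

Indeed, both summands lie in $\mathcal P_n$, and their dimensions add up to $n$. The isometry (2) sends the first onto $\mathcal P_{n-d}$ and the second into $z^{n-d}H^2$, so they are orthogonal.

By (2), the polynomials $qz^j$, $0\le j<n-d$, form a $w$-orthonormal basis of the first summand, and $Q(qz^j)=\tau_j$. Thus

$$
\operatorname{tr}_w(Q;q\mathcal P_{n-d})=S_n(f)-T .
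$$

On the second summand, compare $w$ with the weight $1$ by (1), and use $Q(z^j)\le(\max w)\,\tau_j$:

$$
0\le\operatorname{tr}_w(Q;z^{n-d}\mathcal P_d)\le\frac1{\min w}\sum_{j=n-d}^{n-1}Q(z^j)\le\kappa T .
$$

Adding the two traces and using (3) gives $-T\le\frac12V(w)-S_n(f)\le(\kappa-1)T$. Since $\kappa\geq1$, the lemma follows. ∎

## 3. Proofs of the main results

### Proof of Theorem 2

Implied constants depend only on $M$. If $\omega_n(f)=0$, then $f=0$ and there is nothing to prove. Otherwise put

$$
\delta=\Big(\frac{\omega_n(f)}{2M}\Big)^{1/2}\in(0,1],\qquad d=\lfloor\delta n\rfloor .
$$

Fix $t\in[0,1]$, and let $F=e^{-tf}$ and $\rho=F*J_d$. Then $\rho$ is a trigonometric polynomial of degree at most $d$. Like $F$, it takes values in $[e^{-M},e^M]$.

Cutting an arc into pieces of length at most $1/n$ gives

$$
|F(ze^{-i\theta})-F(z)|\le e^M(1+n|\theta|)\,\omega_n(f).
$$

Integrate against $J_d$ and use $n/(d+1)\le1/\delta$:

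$$
\|\rho-F\|_\infty\le e^M(1+c/\delta)\,2M\delta^2=O(\delta).
$$

Both functions are at least $e^{-M}$, so also $\|\log\rho-\log F\|_\infty=O(\delta)$.

Apply Lemma 5 to the weights $e^{tf}=1/F$ and $1/\rho$. Then apply Lemma 6 to $1/\rho$, with $\kappa\le e^{2M}$ and $d/n\le\delta$. Uniformly in $t\in[0,1]$, we get

$$
V(e^{tf})=e^{O(\delta)}\,V(1/\rho)=2S_n(f)\,\big(1+O(\delta)\big).
$$

By Lemma 4 and Taylor's formula,

$$
\log D_n(e^f)=\int_0^1(1-t)\,V(e^{tf})\,dt=S_n(f)\,\big(1+O(\delta)\big).\qquad∎
$$

### Proof of Corollary 3

Write $g_n=u_n+iv_n$ with $u_n,v_n$ real, and consider the entire functions

$$
\Phi_n(\zeta)=D_n(e^{u_n+\zeta v_n})-\exp S_n(u_n+\zeta v_n).
$$

The sum in the second hypothesis equals $2S_n(u_n)+2S_n(v_n)$. By Cauchy–Schwarz, $S_n(u_n+\zeta v_n)$ is therefore a quadratic polynomial in $\zeta$ whose coefficients are bounded in $n$. Theorem 2 now gives $\Phi_n(\zeta)\to0$ for every real $\zeta$.

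The Heine–Szegő identity gives

$$
|D_n(e^{u_n+\zeta v_n})|\le D_n(e^{u_n+(\operatorname{Re}\zeta)v_n}).
$$

By Theorem 2 again, the right side is bounded uniformly in $n$ for $\zeta$ in a compact set. So $(\Phi_n)$ is locally uniformly bounded, and Vitali's theorem gives $\Phi_n(i)\to0$. ∎

### Proof of Theorem 1

**(a)** Put $A=\sum|\alpha_j|$. Then $g_n$ is continuous with mean zero, and $\|g_n\|_\infty\le A$. Since the frequencies are distinct,

$$
\sum_k\min(|k|,n)|\hat g_n(k)|^2=\sum_{j\neq 0}|\alpha_j|^2,\qquad S_n(g_n)=\sum_{j\ge1}\alpha_j\alpha_{-j}.
$$

Moreover, $\omega_n(z^k)\le\min(|k|/n,2)\le2\min(|k|,n)/n$. Hence

$$
\omega_n(g_n)\le\frac2n\sum_{j\neq 0}|\alpha_j|\sqrt{m_j}\le\frac{2A}{\sqrt n}, \tag{4}
$$

and Corollary 3 applies.

**(b)** We first check that every real $f\in L^2$ with mean zero satisfies

$$
\mathbb E\,X_n(f)^2=2S_n(f). \tag{5}
$$

For continuous $f$, the Heine–Szegő identity and Lemma 4 show that the left side is $L''(0)=V(1)$. Lemma 6 with $d=0$ gives $V(1)=2S_n(f)$.

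For fixed $n$, both sides of (5) are bounded quadratic forms on $L^2$. Indeed, $S_n(f)\le n\int f^2$, while Cauchy–Schwarz and rotation invariance give $\mathbb E X_n(f)^2\le n\,\mathbb E X_n(f^2)=n^2\int f^2$. So (5) extends by density.

Let $g_{n,N}$ be the part of $g_n$ with $|j|\le N$. Both functions are real, so by (5),

$$
\big|\mathbb E\,e^{iX_n(g_n)}-\mathbb E\,e^{iX_n(g_{n,N})}\big|
\le\mathbb E\,|X_n(g_n-g_{n,N})|
\le\Big(2\sum_{j>N}|\alpha_j|^2\Big)^{1/2}.
$$

Part (a), applied to $ig_{n,N}$, gives $\mathbb E\,e^{iX_n(g_{n,N})}\to\exp(-\sum_{j=1}^N|\alpha_j|^2)$. Let $n\to\infty$ and then $N\to\infty$.

**(c)** Put $Z_j=\operatorname{Tr}U^{k_j(n)}/\sqrt{m_j}$. Given real numbers $s_j,t_j$, apply (b) with $\alpha_j=(s_j-it_j)/2$ for $1\le j\le N$ and $\alpha_j=0$ for $j>N$. This gives

$$
\mathbb E\exp\Big(i\sum_{j=1}^N(s_j\operatorname{Re}Z_j+t_j\operatorname{Im}Z_j)\Big)\to\exp\Big(-\frac14\sum_{j=1}^N(s_j^2+t_j^2)\Big).
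$$

The limit is the characteristic function of $N$ independent standard complex normals. Lévy's continuity theorem completes the proof. ∎

## 4. Further consequences

These remarks are not needed for Theorem 1.

**Coefficients depending on $n$.** Section 5 of [DJ] asks for conditions under which the $\alpha_j$ may also vary with $n$. Suppose that

$$
\sup_n\sum_j|\alpha_j(n)|^2<\infty,\qquad
\sup_n\sum_j\frac{|\alpha_j(n)|}{\sqrt{m_j}}<\infty,\qquad
\frac1n\sum_j|\alpha_j(n)|\sqrt{m_j}\to0 .
$$

Corollary 3 and the first inequality in (4) then give

$$
D_n(e^{g_n})-\exp\sum_{j\ge1}\alpha_j(n)\alpha_{-j}(n)\to0 .
$$

All three conditions hold if $\sup_n\sum_j|\alpha_j(n)|<\infty$.

**Separation.** In Theorem 1(a), write $g_n=g_n^{(1)}+g_n^{(2)}$ by dividing the index pairs $\pm j$ into two classes, in any way depending on $n$. The previous remark applies to both parts, and $S_n(g_n)=S_n(g_n^{(1)})+S_n(g_n^{(2)})$ with all three terms bounded. Hence

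$$
\frac{D_n(e^{g_n})}{D_n(e^{g_n^{(1)}})\,D_n(e^{g_n^{(2)}})}\to1 .
$$

The division at frequency $n$ is Proposition 1.3 of [DJ].

**Mesoscopic statistics.** Let $\phi$ be a smooth real function with compact support in $(-\pi,\pi)$, and put $\hat\phi(y)=\int_{\mathbb R}\phi(x)e^{-ixy}dx$. For $|\theta|\le\pi$, let $f_n(e^{i\theta})$ be $\phi(\ell_n\theta)$ minus its mean. If $\ell_n\to\infty$ and $\ell_n/n\to0$, then $\omega_n(f_n)\to0$, and convergence of Riemann sums gives

$$
2S_n(f_n)\to\sigma^2=\frac1{4\pi^2}\int_{\mathbb R}|y|\,|\hat\phi(y)|^2dy .
$$

Corollary 3, applied to $itf_n$, yields Soshnikov's theorem [So] that $X_n(f_n)$ converges in law to a centred normal variable with variance $\sigma^2$.

**The hypothesis $\omega_n(g_n)\to0$ cannot be dropped.** In the last example take $\ell_n=n$ and $\phi\ge0$, not identically zero. Then $X_n(f_n)\ge-b$, where $b=\frac1{2\pi}\int_{\mathbb R}\phi$. So $D_n(e^{-tf_n})\le e^{bt}$ for $t>0$. On the other hand,

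$$
S_n(-tf_n)\to\frac{t^2}{8\pi^2}\int_{\mathbb R}\min(|y|,1)\,|\hat\phi(y)|^2dy,
$$

which exceeds $bt$ for large $t$. For such $t$, the symbols $-tf_n$ satisfy the other hypotheses of Corollary 3 but not its conclusion. This is the non-Gaussian regime studied by Hughes and Rudnick [HR].
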